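\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Um}{\operatorname{Um}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Kr}{\mathrm{K}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\Mr}{\mathrm{M}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Osc}{\mathscr{O}}
\newcommand{\Esc}{\mathscr{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\A}{\mathbb{A}}
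\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\et}{\text{\'et}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exintro}[thmintro]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Hasse principle for cancellation]{The Hasse principle for cancellation of projective modules on affine varieties over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hasse principle for cancellation of projective modules fails over every number field and in every dimension $d\geq 2$. We also prove cancellation and finiteness theorems over $p$-adic fields and totally imaginary number fields.
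\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a smooth affine algebra of dimension $d$ over a field $k$ (throughout, fields have characteristic $0$ and projective modules are finitely generated). A projective $A$-module $P$ is called \emph{cancellative} if every module stably isomorphic to $P$ is isomorphic to $P$. By a theorem of Bass \cite{Bas68}, this is automatic when $P$ has rank $>d$. In rank $d$, the answer depends on the arithmetic of $k$.

If $k$ is algebraically closed, then rank $d$ projective modules are cancellative by Suslin's theorem \cite{Sus77a}. Bhatwadekar extended this to $C_1$-fields in \cite{Bha03}, and Fasel showed in \cite{Fas25} that, over algebraically closed fields, it also holds in rank $d-1$. Over $\R$, the tangent bundle of the $2$-sphere is a counterexample. Stably free modules of rank $d$ over real algebras were studied by Das, Tikader and Zinna in \cite{DTZ18}, and Banerjee, Fasel and Lerbet proved in \cite{BFL26} that cancellation holds in rank $d$ when the real locus has no compact connected component.

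Suppose now that $k$ is a number field. Two questions arise, which to our knowledge have not been treated in the literature.
\begin{itemize}
\item The \emph{local} problem: when does cancellation hold in rank $d$ over a non-archimedean completion of $k$?
\item The \emph{Hasse principle}: if cancellation holds in rank $d$ over $A\otimes_kk_v$ for every place $v$, does it hold over $A$?
\end{itemize}
Our main result answers the second question in the negative. Since rank $1$ modules are always cancellative, it covers all possible dimensions.

\begin{thmintro}\label{thm:hasse}
Let $k$ be a number field and let $d\geq 2$. There exists a smooth affine $k$-rational variety $X=\Spec(A)$ of dimension $d$ with the following properties.
\begin{enumerate}
\item For every place $v$ of $k$, all rank $d$ projective $A\otimes_kk_v$-modules are cancellative.
\item There is a stably free $A$-module of rank $d$ which is not free.
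\end{enumerate}
\end{thmintro}

\begin{exintro}\label{ex:explicit}
Let
\[A=\Q[x_1,y_1,x_2,y_2,x_3,y_3]/\langle x_1^2-13y_1^2-1,\;x_2^2-17y_2^2-1,\;x_3^2-221y_3^2-1\rangle.\]
The unimodular row
\[\bigl(2+(1+x_1)(1+x_2)(1+x_3),\;y_1,\;y_2,\;y_3\bigr)\]
can be completed to an invertible matrix over $A\otimes\R$ and over $A\otimes\Q_p$ for every prime $p$, but not over $A$. Up to isomorphism, the module it defines is the only stably free $A$-module of rank $3$ which is not free.
\end{exintro}

We deduce these statements from a computation which is valid over any field.

\begin{thmintro}\label{thm:norms}
Let $d\geq 2$ and let $\Sigma_1,\ldots,\Sigma_d$ be nonempty finite subsets of $k^\times$. Let $C_i\subseteq\Pb^1_k$ be the complement of the zeros of $\prod_{a\in\Sigma_i}(t^2-a)$ and set $X=C_1\times\cdots\times C_d$. Let $N\subseteq k^\times$ be the subgroup generated by the nonzero values of the forms $x^2-ay^2$, where $a\in\bigcup\Sigma_i$. Then there is a surjection of pointed sets
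\[\{\text{stably free rank $d$ bundles on $X$}\}/\!\simeq\;\longrightarrow\;k^\times/N.\]
It is bijective if $d$ is odd or if $k$ has cohomological dimension $\leq 2$.
\end{thmintro}

The Hasse principle for freeness on these varieties is thereby tied to the Hasse principle for products of norms, which is known to fail \cite[Exercise 5]{CF67}. The idea of producing stably free modules from a boundary whose closed points all have degree divisible by a given prime is due to Mohan Kumar \cite{MK85}, whose examples have rank less than the dimension. The scarcity of algebraic $\Kr$-theory classes on a product of real circles was exploited by Loday in \cite{Lod73}.

We also obtain positive results. For a vector bundle $\Esc$ on an affine variety, we write $\St(\Esc)$ for the set of isomorphism classes of bundles stably isomorphic to $\Esc$. A variety over a $p$-adic field has \emph{good reduction} if it has a smooth projective model over the ring of integers.

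\begin{thmintro}\label{thm:local}
Let $k$ be a finite extension of $\Q_p$. Let $Y$ be a smooth projective $k$-variety of dimension $d\geq 2$, let $X=Y\smallsetminus D$ be a nonempty affine open subset, and let $\Esc$ be a rank $d$ bundle on $X$.
\begin{enumerate}
\item If $p>d$, or if $Y$ has good reduction, then $\St(\Esc)$ is finite.
\item If $D$ is smooth and both $Y$ and $D$ have good reduction, then $\Esc$ is cancellative.
\end{enumerate}
\end{thmintro}

Over fields of cohomological dimension $\leq 2$, the set $\St(\Esc)$ is naturally an abelian group. This gives meaning to the following statement.

\begin{thmintro}\label{thm:global}
Let $k$ be a totally imaginary number field, and let $X=Y\smallsetminus D$ and $\Esc$ be as above, with $d\geq 3$. Extension of scalars defines a homomorphism $\St(\Esc)\to\bigoplus_v\St(\Esc_{k_v})$ with finite cokernel. If $D$ is smooth, this homomorphism is surjective. If moreover $Y$ has good reduction at the places of residue characteristic $\leq d$, then $\St(\Esc)$ is finite.
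\end{thmintro}

The smoothness of $D$ is needed for finiteness: over any number field, a product of $d$ affine conics can carry infinitely many stably free modules of rank $d$ (Corollary \ref{cor:conics}). We do not know whether the kernel of the homomorphism in Theorem \ref{thm:global} is always finite.

All the proofs rest on motivic obstruction theory, which compares $\St(\Esc)$ with the cokernel of a homomorphism $\Kr_1(X)\to\Hr^d(X,\KM_{d+1})$. Suslin's matrices show that this cokernel is killed by $d!$. This method was developed by Du \cite{Du22} and Fasel \cite{Fas25}, and we use it in the form given in \cite[\S 4.3]{BFL26}. In the cancellation theorems of these papers, the relevant cohomology group is divisible. Over arithmetic fields it need not be. For Theorems \ref{thm:local} and \ref{thm:global}, we control its quotient modulo $d!$ by theorems of Jannsen, Kerz and Saito. For Theorem \ref{thm:norms}, the main point is to show that the above homomorphism is zero, which we do by letting the boundary move in a family.

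\subsection*{Contents}
Section \ref{sec:prelim} recalls the obstruction theory and the results of higher class field theory that we need. In Section \ref{sec:coh}, we study the group $\Hr^d(X,\KM_{d+1})$ over local and global fields and prove Theorems \ref{thm:local} and \ref{thm:global}. Section \ref{sec:conics} contains the proof of Theorem \ref{thm:norms}. We apply it to the Hasse principle in Section \ref{sec:hasse}.

\section{Preliminaries}\label{sec:prelim}

Varieties are geometrically connected. We denote by $\KM_n$ and $\KMW_n$ the unramified Milnor and Milnor--Witt $\Kr$-theory sheaves, and by $\Ibf^n$ the $n$-th power of the fundamental ideal. They fit in a $\Gm$-equivariant exact sequence
\begin{equation}\label{eq:mw}
0\to\Ibf^{n+1}\to\KMW_n\to\KM_n\to 0,
\end{equation}
where $\Gm$ acts trivially on $\KM_n$. Their Zariski and Nisnevich cohomology groups agree \cite{Mor12}.

\subsection{$\Kr$-cohomology and unimodular rows}
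For a $k$-scheme $Z$ of finite type, set
\[\Mr(Z)=\coker\Bigl(\bigoplus_{\dim x=1}\Kr_2(\kappa(x))\xrightarrow{\ \partial\ }\bigoplus_{\dim x=0}\kappa(x)^\times\Bigr),\]
where $\partial$ is given by tame symbols. If $Z$ is smooth of dimension $d$, then $\Mr(Z)=\Hr^d(Z,\KM_{d+1})$. We use the formalism of \cite{Ros96} for these groups. If $D\subseteq Z$ is closed, there is an exact sequence
\begin{equation}\label{eq:loc}
\Mr(D)\to\Mr(Z)\to\Mr(Z\smallsetminus D)\to 0.
\end{equation}
If $Z$ is proper, the field norms define a homomorphism $\Mr(Z)\to k^\times$. By the projective bundle formula, it is an isomorphism when $Z$ is a product of projective spaces.

Let $x_0,\ldots,x_d$ be coordinates on $\A^{d+1}$. The unit $x_0$ on the punctured axis $\{x_1=\cdots=x_d=0\}$ defines a generator $\theta$ of $\Hr^d(\A^{d+1}\smallsetminus\{0\},\KM_{d+1})\cong\Z$ (see \cite[\S 3.3]{Fas10}). Let $X=\Spec(A)$ be smooth of dimension $d\geq 2$. A unimodular row $v\in\Um_{d+1}(A)$ is a morphism $X\to\A^{d+1}\smallsetminus\{0\}$. We set
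\[\psi(v)=v^*\theta\in\Mr(X),\qquad P(v)=A^{d+1}/Av.\]
The module $P(v)$ is stably free, and it is free exactly when $v$ can be completed to an invertible matrix. The map $\psi$ is surjective by \cite[Proposition 1.2.6]{AF22} and \eqref{eq:mw}. If $v_1,\ldots,v_d$ cut out a reduced finite scheme, then $\psi(v)$ is represented by the values of $v_0$ at the points of this scheme.

\subsection{Motivic obstruction theory for vector bundles}
The following proposition collects results of \cite{Du22} and \cite[\S\S 4.2--4.3]{BFL26}. We recall the argument, since we need it over an arbitrary base field.

\begin{prop}\label{prop:obs}
Let $X$ be a smooth affine $k$-variety of dimension $d\geq 2$ and let $\Esc$ be a rank $d$ bundle on $X$. There are a homomorphism $\Delta_\Esc:\Kr_1(X)\to\Mr(X)$ and a surjection of pointed sets
\[\delta_\Esc:\St(\Esc)\to\Mr(X)/\im\Delta_\Esc,\]
compatible with field extensions, with the following properties.
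\begin{enumerate}
\item The map $\delta_\Esc$ is bijective if $d$ is odd or if $\Hr^d(X,\Ibf^{d+2}(\det\Esc))=0$.
\item There are homomorphisms $\gamma:\Kr_1(U)\to\Hr^d(U,\KM_{d+1})$, natural in the smooth $k$-scheme $U$ and compatible with field extensions, such that $\Delta_{\Osc^d}=\gamma$ on $X$. Moreover, $\delta_{\Osc^d}(P(v))$ is the class of $\pm\psi(v)$.
\item The image of $\Delta_\Esc$ contains $d!\,\Mr(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
By affine representability \cite{Mor12,AHW17}, the set $\St(\Esc)$ is the fibre of $[X,\BGL_d]_{\A^1}\to[X,\BGL]_{\A^1}$ over the stable class $\xi$ of $\Esc$. The homotopy fibre $F$ of $\BGL_d\to\BGL$ is $\A^1$-$(d-1)$-connected. The map $\A^{d+1}\smallsetminus\{0\}\simeq\GL_{d+1}/\GL_d\to F$ identifies $\pi=\pi_d^{\A^1}(F)$ with $\KMW_{d+1}$ if $d$ is even, and with its quotient $\KM_{d+1}$ if $d$ is odd (\cite{AF14}, \cite[\S 4.2]{BFL26}).

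Since $X$ has dimension $d$, we may replace $\BGL_d$ by the first nontrivial stage of the Moore--Postnikov tower. The vertical homotopy classes of lifts of $\xi$ then form a torsor under $\Hr^d(X,\pi(\det\Esc))$, which $\Esc$ trivialises. The set $\St(\Esc)$ is the set of orbits of this torsor under the group $\pi_1(\Map(X,\BGL),\xi)$, which translation identifies with $\Kr_1(X)$ \cite{MV99}.

Pushing the $k$-invariant forward along $\pi\to\KM_{d+1}$ gives an untwisted class
\[c:\BGL\to\Kr(\KM_{d+1},d+1).\]
The lifts of $\xi$ to the homotopy fibre of $c$ are parametrised by $\Mr(X)$. The group $\Kr_1(X)$ acts on them by translation, through the homomorphism $\Delta_\Esc$ that $c$ induces on fundamental groups of mapping spaces. The map $\Hr^d(X,\pi(\det\Esc))\to\Mr(X)$ is equivariant. By \eqref{eq:mw}, it is surjective, and it is bijective under the hypotheses of (1). Passing to orbits gives $\delta_\Esc$ and proves (1). Assertion (2) follows with $\gamma=\Omega c$, in view of the above description of $\pi$.

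The class $c\in\CH^{d+1}(\BGL)$ vanishes on $\BGL_d$, so $c=mc_{d+1}$ for some integer $m$. The Whitney formula then gives
\begin{equation}\label{eq:whitney}
\Delta_\Esc(M)=\gamma(M)+m\sum_{j=1}^{d}c_j(M)\,c_{d+1-j}(\Esc),
\end{equation}
where $c_j(M)\in\Hr^{j-1}(X,\KM_j)$ is obtained from $\Omega c_j$ (see \cite[Proposition 6.3]{Du22}). Let $Q$ be the quadric $\sum_{i=0}^dx_iy_i=1$, which is $\A^1$-equivalent to $\A^{d+1}\smallsetminus\{0\}$. By \cite{Sus77b}, there is a morphism $\beta:Q\to\mathrm{SL}_{d+1}$ with last column $(x_0,x_1,x_2^2,\ldots,x_d^d)$. We have $c_j(\beta)=0$ for $j\leq d$, since $\det\beta=1$ and $\Hr^{j-1}(Q,\KM_j)=0$ for $2\leq j\leq d$. The connecting map $\GL\to F$ restricts on $\GL_{d+1}$ to the projection onto the last column, so $\gamma(\beta)=\pm d!\,\theta$. Now every $v\in\Um_{d+1}(A)$ lifts to a morphism $f:X\to Q$, and \eqref{eq:whitney} gives $\Delta_\Esc(f^*\beta)=\pm d!\,\psi(v)$. As $\psi$ is surjective, this proves (3).
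\end{proof}

When $\delta_\Esc$ is bijective, we use it to regard $\St(\Esc)$ as an abelian group. It is then a quotient of $\Mr(X)/d!$.

\subsection{Kato homology and class field theory}
Fix $n\geq 1$. For a $k$-scheme $Z$ of finite type, let $\KH_a(Z)$ be the homology of Kato's complex \cite{Kat86}, whose term of degree $a$ is
\[\bigoplus_{\dim x=a}\Hr^{a+2}_\et(\kappa(x),\mu_n^{\otimes(a+1)}).\]
Over a finite field, one uses $\Hr^{a+1}_\et(\kappa(x),\mu_n^{\otimes a})$ instead. A closed subscheme and its open complement give rise to a long exact localisation sequence. If $k$ is a number field, restriction defines a morphism from the complex of $Z$ to the direct sum of the complexes of the $Z_{k_v}$, compatible with these sequences. We denote by $\alpha_a(Z):\KH_a(Z)\to\bigoplus_v\KH_a(Z_{k_v})$ the induced map.

\begin{thm}[Jannsen \cite{Jan16}]\label{thm:jannsen}
Let $Z$ be a connected smooth projective scheme over a number field. Then $\alpha_a(Z)$ is bijective for $a>0$, and $\alpha_0(Z)$ is injective with cokernel $\Z/n$.
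\end{thm}

\begin{thm}[Kerz--Saito \cite{KS12}]\label{thm:ks}
Suppose that $n$ is prime to $p$.
\begin{enumerate}
\item If $Z$ is connected, smooth and projective over a finite field of characteristic $p$, then $\KH_a(Z)=0$ for $a>0$ and $\KH_0(Z)=\Z/n$.
\item Let $\mathcal Z$ be a regular scheme, projective and flat over the ring of integers of a $p$-adic field, with generic fibre $Z$ and special fibre $Z_s$. Then the residue map $\KH_a(Z)\to\KH_a(Z_s)$ is bijective for every $a$.
\end{enumerate}
\end{thm}

If $Z$ is smooth and projective over a $p$-adic field, then $\Mr(Z)$ is the group denoted by $\mathrm{SK}_1(Z)$ in class field theory. The reciprocity maps of the residue fields at closed points induce a homomorphism $\rho_Z:\Mr(Z)\to\pi_1^{\mathrm{ab}}(Z)$, which is covariant in $Z$.

\begin{thm}[Jannsen--Saito \cite{JS12}]\label{thm:js}
Let $Z$ be a smooth projective variety with good reduction over a $p$-adic field. Then $\rho_Z$ induces an isomorphism $\Mr(Z)/n\cong\pi_1^{\mathrm{ab}}(Z)/n$ for every $n\geq 1$.
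\end{thm}

\section{Some cohomological finiteness statements}\label{sec:coh}

\subsection{Fields of cohomological dimension $\leq 2$}
This class contains $\mathbb C$, the $p$-adic fields and the totally imaginary number fields.

\begin{lem}\label{lem:cd2}
Let $k$ be a field of cohomological dimension $\leq 2$ and let $Z$ be a smooth connected $k$-scheme of dimension $d\geq 2$. There is an exact sequence
\[\Hr^{2d}_\et(Z,\mu_n^{\otimes(d+1)})\to\KH_2(Z)\to\Mr(Z)/n\to\Hr^{2d+1}_\et(Z,\mu_n^{\otimes(d+1)}).\]
If $Z$ is affine, then $\Hr^d(Z,\Ibf^{d+2}(\Lc))=0$ for every line bundle $\Lc$. If moreover $d\geq 3$, then $\KH_2(Z)\cong\Mr(Z)/n$.
\end{lem}

\begin{proof}
Let $\Hbf^q$ be the Zariski sheaf associated with $\Hr^q_\et(-,\mu_n^{\otimes(d+1)})$. Consider the Bloch--Ogus spectral sequence \cite{BO74}
\[\mathrm E_2^{p,q}=\Hr^p(Z,\Hbf^q)\Rightarrow\Hr_\et^{p+q}(Z,\mu_n^{\otimes(d+1)}).\]
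The field $k(Z)$ has cohomological dimension $\leq d+2$, so $\mathrm E_2^{p,q}=0$ if $p>d$ or $q>d+2$. The Gersten resolution gives $\mathrm E_2^{d-2,d+2}=\KH_2(Z)$. Together with the Merkurjev--Suslin theorem, it also gives $\mathrm E_2^{d,d+1}=\Mr(Z)/n$. The only possibly nonzero differential involving one of these two terms is the differential $d_2$ between them. This yields the exact sequence. Similarly, $\mathrm E_2^{d,d+2}=\Hr^{2d+2}_\et(Z,\mu_n^{\otimes(d+1)})$.

Suppose that $Z$ is affine. Its \'etale cohomology then vanishes in degrees $>d+2$, which gives the last assertion. By the Milnor conjecture \cite{OVV07} and the Arason--Pfister theorem, the sheaf $\Ibf^{d+3}$ vanishes on $Z$ and $\Ibf^{d+2}(\Lc)\cong\Hbf^{d+2}$ for $n=2$. Hence $\Hr^d(Z,\Ibf^{d+2}(\Lc))\cong\Hr_\et^{2d+2}(Z,\Z/2)=0$.
\end{proof}

\subsection{Local fields}

\begin{prop}\label{prop:local}
Let $k$ be a finite extension of $\Q_p$, let $X=Y\smallsetminus D$ be as in Theorem \ref{thm:local} and let $n\geq 1$.
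\begin{enumerate}
\item If $n$ is prime to $p$, or if $Y$ has good reduction, then $\Mr(X)/n$ is finite.
\item If $D$ is smooth and both $Y$ and $D$ have good reduction, then $\Mr(X)/n=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $n=\ell$ is prime. For (1), it suffices by \eqref{eq:loc} to show that $\Mr(Y)/\ell$ is finite. If $Y$ has good reduction, this follows from Theorem \ref{thm:js}, because $\pi_1^{\mathrm{ab}}(Y)/\ell$ is dual to the finite group $\Hr^1_\et(Y,\Z/\ell)$.

Suppose that $\ell\neq p$. We apply Gabber's alteration theorem \cite[Theorem 2.4]{IT14} to a projective flat model of $Y$. It provides a generically finite morphism $f:Y'\to Y$ of degree prime to $\ell$, where $Y'$ is connected and has a regular projective flat model whose reduced special fibre $Y'_s$ is a strict normal crossings divisor. Since $f_*f^*$ is multiplication by $\deg f$, the map $f_*:\Mr(Y')/\ell\to\Mr(Y)/\ell$ is surjective. The Kato homology groups of $Y'_s$ are finite, by Theorem \ref{thm:ks}(1) and the localisation sequences for its strata. Hence $\KH_2(Y')$ is finite by Theorem \ref{thm:ks}(2). The \'etale cohomology groups of $Y'$ with finite coefficients are finite, so $\Mr(Y')/\ell$ is finite by Lemma \ref{lem:cd2}.

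We now prove (2). In an irreducible projective scheme of dimension $\geq 2$, the complement of a nonempty affine open subset is connected \cite[II, Corollary 6.2]{Har70}. Therefore the inverse image of $D$ in every connected finite \'etale cover of $Y$ is connected. It follows that $D$ is geometrically connected and that $\pi_1(D)\to\pi_1(Y)$ is surjective. By Theorem \ref{thm:js}, the map $\Mr(D)/\ell\to\Mr(Y)/\ell$ is then surjective, and we conclude by \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:obs} and Lemma \ref{lem:cd2}, the set $\St(\Esc)$ is a quotient of $\Mr(X)/d!$. It remains to apply Proposition \ref{prop:local} with $n=d!$.
\end{proof}

\subsection{Number fields}

\begin{prop}\label{prop:global}
Let $k$ and $X=Y\smallsetminus D$ be as in Theorem \ref{thm:global} and let $n\geq 1$. Restriction defines a homomorphism $\Mr(X)/n\to\bigoplus_v\Mr(X_{k_v})/n$ with finite kernel and cokernel. It is bijective if $D$ is smooth.
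\end{prop}

\begin{proof}
The isomorphism of Lemma \ref{lem:cd2} is compatible with field extensions, so the map in question is identified with $\alpha_2(X)$. For a $k$-scheme $Z$ of finite type, let $C(Z)$ be the cone of the morphism of complexes inducing the maps $\alpha_a(Z)$. We claim that $C(Z)$ has finite homology groups, and we argue by induction on $\dim Z$. By the localisation sequence and the induction hypothesis, the claim is insensitive to removing or adding a closed subset of smaller dimension. By resolution of singularities, we may thus assume that $Z$ is smooth and projective, and then Theorem \ref{thm:jannsen} applies. This proves the first assertion.

If $D$ is smooth, consider the exact sequence
\[\KH_2(D)\to\KH_2(Y)\to\KH_2(X)\to\KH_1(D)\to\KH_1(Y)\]
and the direct sum of its local analogues. By Theorem \ref{thm:jannsen}, the four outer comparison maps are bijective, hence so is $\alpha_2(X)$.
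\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The groups $\St(\Esc)$ and $\St(\Esc_{k_v})$ are compatible quotients of $\Mr(X)/d!$ and $\Mr(X_{k_v})/d!$. The first two assertions therefore follow from Proposition \ref{prop:global}. For the last one, it suffices to show that $\bigoplus_v\Mr(X_{k_v})/d!$ is finite. The terms at complex places vanish, since $\mathbb C^\times$ is divisible. The other terms are finite by Proposition \ref{prop:local}(1). Finally, $Y$ and $D$ have good reduction at almost all places, so almost all terms vanish by Proposition \ref{prop:local}(2).
\end{proof}

\section{Stably free modules on products of rational curves}\label{sec:conics}

We keep the notation of Theorem \ref{thm:norms}. Let $Y=(\Pb^1)^d$, with coordinates $t_1,\ldots,t_d$. For $a\in\Sigma_i$, let $D_{i,a}\subseteq Y$ be the divisor $t_i^2=a$. Let $D$ be the union of these divisors, so that $X=Y\smallsetminus D$.

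\subsection{The cohomology group}

\begin{lem}\label{lem:norms}
The field norms induce an isomorphism $\Mr(X)\cong k^\times/N$.
\end{lem}

\begin{proof}
By \eqref{eq:loc}, the group $\Mr(X)$ is the quotient of $\Mr(Y)=k^\times$ by the images of the groups $\Mr(D_{i,a})$. The divisor $D_{i,a}$ is a product of projective lines over $L_a=k[t]/(t^2-a)$. Thus $\Mr(D_{i,a})=L_a^\times$, and the map to $k^\times$ is the norm.
\end{proof}

We use this identification from now on. Note that $N$ contains all squares, and that it contains $-a$ for every $a\in\bigcup\Sigma_i$.

\subsection{The action of $\Kr_1$}
We will repeatedly use the following remark: the map $\gamma$ kills every class pulled back from a smooth scheme of dimension $<d$, since $\Hr^d$ vanishes on such a scheme.

\begin{lem}\label{lem:fromY}
The map $\gamma:\Kr_1(X)\to k^\times/N$ is trivial on the image of $\Kr_1(Y)$.
\end{lem}

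\begin{proof}
The group $\Kr_1(Y)$ is generated by the products $u\cdot[\Osc(\epsilon_1,\ldots,\epsilon_d)]$, where $u\in k^\times$ and $\epsilon_i\in\{0,1\}$. If some $\epsilon_i$ is zero, this class is pulled back from $(\Pb^1)^{d-1}$. Otherwise it is pulled back along the symmetrisation morphism $\sigma:(\Pb^1)^d\to\Pb^d$, because $\sigma^*\Osc(1)=\Osc(1,\ldots,1)$. Its image under $\gamma$ then lies in $\sigma^*\Mr(\Pb^d)$. Now $\sigma$ is finite and flat of degree $d!$, so $\sigma^*:k^\times=\Mr(\Pb^d)\to\Mr(Y)=k^\times$ is the $d!$-th power map. Since $d\geq 2$, its image consists of squares.
\end{proof}

To handle the remaining classes, we use the localisation sequence
\begin{equation}\label{eq:kloc}
\Kr_1(Y)\to\Kr_1(X)\xrightarrow{\ \partial\ }\Gr_0(D)\xrightarrow{\ \iota\ }\Kr_0(Y).
\end{equation}
For $J\subseteq\{1,\ldots,d\}$, let $Y_J\subseteq Y$ be defined by $t_j=\infty$ for all $j\in J$. For $i\in J$ and $a\in\Sigma_i$, let $z^J_{i,a}\in\Gr_0(D)$ be the class of the structure sheaf of $D_{i,a}\cap Y_{J\smallsetminus\{i\}}$.

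\begin{lem}\label{lem:kernel}
Suppose that no element of $\bigcup\Sigma_i$ is a square.
\begin{enumerate}
\item The kernel of $\iota$ is generated by the differences $z^J_{i,a}-z^J_{j,b}$.
\item If $J=\{1,\ldots,d\}$, $i\neq j$ and $a\in\Sigma_i\cap\Sigma_j$, then $z^J_{i,a}=z^J_{j,a}$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Gr_0(D)$ is generated by the images of the groups $\Kr_0(D_{i,a})$, and $D_{i,a}$ is a product of projective lines over the field $k(\sqrt a)$. Hence the classes $z^J_{i,a}$ generate $\Gr_0(D)$. We have $\iota(z^J_{i,a})=2[\Osc_{Y_J}]$, and the classes $[\Osc_{Y_J}]$ form a basis of $\Kr_0(Y)$. This proves (1).

For (2), let $y$ be the closed point defined by $t_i^2=a$, $t_j=t_i$, and $t_l=\infty$ for $l\neq i,j$. It is a $k(\sqrt a)$-rational point of both $D_{i,a}$ and $D_{j,a}$. All rational points of a product of projective lines have the same class in $\Kr_0$, so $z^J_{i,a}=[\Osc_y]=z^J_{j,a}$.
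\end{proof}

The next lemma is the main step. Its proof moves the boundary until Lemma \ref{lem:kernel}(2) applies.

\begin{lem}\label{lem:family}
Suppose that $\Sigma_l=\{a_l\}$ for every $l$. Let $J=\{1,\ldots,d\}$ and let $i\neq j$. Then there exists a class $\xi\in\Kr_1(X)$ such that $\partial\xi=z^J_{i,a_i}-z^J_{j,a_j}$ and $\gamma(\xi)$ is trivial.
\end{lem}

\begin{proof}
Let $S=\Spec k[\alpha_1^{\pm1},\ldots,\alpha_d^{\pm1}]$. Let $\mathcal D_l\subseteq Y\times S$ be the divisor $t_l^2=\alpha_l$, and set
\[\mathcal D=\bigcup_l\mathcal D_l,\qquad\mathcal X=(Y\times S)\smallsetminus\mathcal D.\]
For a field extension $F/k$ and a point $s\in S(F)$, the fibre $X_s$ is an $F$-variety of the type under consideration. We denote the corresponding subgroup of $F^\times$ by $N_s$.

Let $W_l=\mathcal D_l\cap(Y_{J\smallsetminus\{l\}}\times S)$, which is finite and flat over $S$. Its class in $\Kr_0(Y\times S)$ is $2[\Osc_{Y_J\times S}]$, independently of $l$. Hence there exists $\Xi\in\Kr_1(\mathcal X)$ with boundary $[\Osc_{W_i}]-[\Osc_{W_j}]\in\Gr_0(\mathcal D)$. Since $\Kr$-theory with supports is contravariant and the $W_l$ are flat over $S$, the restriction $\Xi_s\in\Kr_1(X_s)$ has boundary $z^J_{i,s_i}-z^J_{j,s_j}$ for every $s=(s_1,\ldots,s_d)$.

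We now compute $\gamma(\Xi_s)$. The scheme $Y\times S$ has dimension $2d$, so there is an exact sequence
\[\Hr^d(Y\times S,\KM_{d+1})\to\Hr^d(\mathcal X,\KM_{d+1})\to\CH_{d-1}(\mathcal D).\]
Each $\mathcal D_l$ is isomorphic to $(\Pb^1)^{d-1}\times\Gm^d$, and $\CH_m(\Gm^d)=0$ for $m<d$. The projective bundle formula gives $\CH_{d-1}(\mathcal D_l)=0$, and hence $\CH_{d-1}(\mathcal D)=0$. Therefore $\gamma(\Xi)$ is the restriction of a class $\eta\in\Hr^d(Y\times S,\KM_{d+1})$. Let $h_l$ be the hyperplane class of the $l$-th factor. We may write
\[\eta=\sum_{I\subseteq J}\eta_I\prod_{l\in I}h_l,\qquad\eta_I\in\Hr^{d-|I|}(S,\KM_{d+1-|I|}).\]
If $I\neq J$, the class $\eta_I$ has positive cohomological degree, so it restricts to zero on $\Spec F$. The remaining coefficient $\eta_J$ is a unit on $S$, which we write as $c\prod_l(-\alpha_l)^{e_l}$ with $c\in k^\times$ and $e_l\in\Z$. Since $-s_l\in N_s$, we obtain
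\begin{equation}\label{eq:constant}
\gamma(\Xi_s)=\eta_J(s)=c\quad\text{in }F^\times/N_s
\end{equation}
for every $F$ and every $s\in S(F)$.

To determine $c$, take $F=k(\alpha)$ and $s=(\alpha,\ldots,\alpha)$. By Lemma \ref{lem:kernel}(2), the class $\Xi_s$ has trivial boundary, so it comes from $\Kr_1(Y_F)$. By Lemma \ref{lem:fromY} and \eqref{eq:constant}, the constant $c$ is then a norm from $F(\sqrt\alpha)$. In other words, $c=f(\tau)f(-\tau)$ for some $f\in k(\tau)$, where $\tau^2=\alpha$. The function $f$ must have order zero at $\tau=0$, so $c=f(0)^2$ is a square in $k$. Applying \eqref{eq:constant} to $s=(a_1,\ldots,a_d)\in S(k)$, we see that $\xi=\Xi_s$ has the required properties.
\end{proof}

\begin{prop}\label{prop:zero}
The homomorphism $\gamma:\Kr_1(X)\to k^\times/N$ is trivial.
\end{prop}

\begin{proof}
If some element of $\bigcup\Sigma_i$ is a square, then $N=k^\times$ and there is nothing to prove. Otherwise, by \eqref{eq:kloc} and Lemmas \ref{lem:fromY} and \ref{lem:kernel}(1), it suffices to lift each difference $z=z^J_{i,a}-z^J_{j,b}$ to an element of $\ker\gamma$.

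If $J\neq\{1,\ldots,d\}$, then $z$ is the flat pullback of the analogous difference for the variety $\prod_{l\in J}C_l$. It therefore has a lift which is pulled back from this variety, whose dimension is $<d$.

Suppose that $J=\{1,\ldots,d\}$. Since $d\geq2$, a difference with $i=j$ is a sum of two differences with distinct indices, so we may assume that $i\neq j$. Choose $a_l\in\Sigma_l$ for every $l$, with $a_i=a$ and $a_j=b$. Lemma \ref{lem:family} provides a class on $Y\smallsetminus\bigcup_lD_{l,a_l}$, and its restriction to $X$ is the desired lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
By Lemma \ref{lem:norms} and Proposition \ref{prop:zero}, the map $\delta_{\Osc^d}$ of Proposition \ref{prop:obs} is a surjection $\St(\Osc_X^d)\to k^\times/N$. It is bijective in the stated cases by Proposition \ref{prop:obs}(1) and Lemma \ref{lem:cd2}.
\end{proof}

The map $t\mapsto\bigl((t^2+a)/(t^2-a),\,2t/(t^2-a)\bigr)$ identifies $\Pb^1\smallsetminus\{t^2=a\}$ with the affine conic $T_a=\{x^2-ay^2=1\}$. Thus Theorem \ref{thm:norms} applies to products of such conics.

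\begin{cor}\label{cor:conics}
Let $d\geq 2$ and suppose that $a\in k^\times$ is not a square. If $k$ is a $p$-adic field, then $T_a^d$ carries exactly one nontrivial stably free bundle of rank $d$, up to isomorphism. If $k$ is a number field, it carries infinitely many.
\end{cor}

\begin{proof}
Here $N$ is the group of norms from $k(\sqrt a)$. It has index $2$ if $k$ is $p$-adic. If $k$ is a number field, norms have even valuation at each of the infinitely many inert primes, so $N$ has infinite index.
\end{proof}

Since $(\Pb^1)^d$ has good reduction everywhere, the finiteness assertion of Theorem \ref{thm:global} fails if $D$ is only assumed to have normal crossings. The same is true of Theorem \ref{thm:local}(2), as one sees by taking $p$ odd and $a$ a unit.

\section{The failure of the Hasse principle}\label{sec:hasse}

We use the following classical fact.

\begin{prop}[{\cite[Exercise 5]{CF67}}]\label{prop:multinorm}
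Let $k(\sqrt a,\sqrt b)$ be a biquadratic extension of a number field $k$, all of whose local degrees are $\leq 2$. Let $N\subseteq k^\times$ be generated by the norms from the three quadratic subfields. Then $N$ has index $2$. It is the kernel of the character
\[\varphi(x)=\prod_{v:\ a\in k_v^{\times2}}(b,x)_v,\]
where $(\ ,\ )_v$ denotes the Hilbert symbol.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:hasse}]
Choose distinct prime numbers $a,b\equiv1\pmod 4$, unramified in $k$, such that $a$ is a square modulo $b$. By quadratic reciprocity, all local degrees of $\Q(\sqrt a,\sqrt b)$ are $\leq 2$. Each quadratic subfield of this field ramifies at $a$ or at $b$, so the field is linearly disjoint from $k$. Thus Proposition \ref{prop:multinorm} applies to $k(\sqrt a,\sqrt b)$.

Let $X$ be the variety of Theorem \ref{thm:norms} for $\Sigma_1=\{a,b\}$ and $\Sigma_2=\cdots=\Sigma_d=\{ab\}$. Then $k^\times/N$ has order $2$, so $X$ carries a stably free bundle of rank $d$ which is not free.

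Now let $v$ be a place of $k$. One of $a$, $b$ and $ab$ is a square in $k_v$, so $\Mr(X_{k_v})=0$ by Lemma \ref{lem:norms}. If $v$ is finite or complex, Proposition \ref{prop:obs} and Lemma \ref{lem:cd2} then show that every rank $d$ bundle on $X_{k_v}$ is cancellative. If $v$ is real, then $C_1(k_v)$ is a union of open intervals, so $X(k_v)$ has no compact connected component. Cancellation in rank $d\geq 2$ holds for smooth real affine varieties with this property by \cite[\S 4.3]{BFL26}.
\end{proof}

\begin{proof}[Proof of the assertions in Example \ref{ex:explicit}]
Here $X=T_{13}\times T_{17}\times T_{221}$. Since $13\equiv 8^2\pmod{17}$, Proposition \ref{prop:multinorm} applies with $a=13$ and $b=17$. As $d=3$ is odd, Theorem \ref{thm:norms} shows that there are exactly two classes of stably free modules of rank $3$ over $\Q$, and only one over each completion of $\Q$.

Let $v$ be the given row. The equations $y_1=y_2=y_3=0$ define the eight reduced rational points $x_i=\pm1$. The first entry of $v$ takes the value $10$ at one of them and the value $2$ at the other seven. Hence $v$ is unimodular and $\psi(v)$ is the class of $5\cdot2^8$ in $\Q^\times/N$. The Hilbert symbol $(17,5)_p$ is nontrivial exactly for $p=5$ and $p=17$, and $13$ is a square in $\Q_{17}$ but not in $\Q_5$. Therefore $\varphi(5)=-1$. By Propositions \ref{prop:obs}(2) and \ref{prop:zero}, the module $P(v)$ is not free.
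\end{proof}

\end{document}
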